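# Multiple Dirac Eigenvalues from Three Bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nowaczyk's theorem that on a closed spin manifold of dimension $m\equiv 0,6,7 \bmod 8$, any metric can be changed inside a given open set so that the Dirac operator acquires a multiple eigenvalue. We flatten the metric on a ball and, by a conformal change, inflate three equal round spheres at the vertices of a triangle. As the triangle moves, the associated eigenspaces form a bundle over a lens space. Its second Chern class is non-zero, because the rank of the spinor bundle is not divisible by three, and this forces two eigenvalues to meet. The proof uses neither surgery nor real spinors and works in every dimension $m\ge 6$.

**Keywords.** Dirac operator, eigenvalue multiplicity, conformal change, Birman–Schwinger principle, Chern class

**Mathematics Subject Classification.** 53C27, 58J50, 55R40

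## 1. Introduction and statement of the results

Let $M$ be a closed manifold of dimension $m$ with a fixed spin structure $\Theta$. A Riemannian metric $g$ determines the complex spinor bundle $\Sigma^gM$, whose rank is
$$k:=2^{\lfloor m/2\rfloor},$$
and the Dirac operator $D^g$. This operator is self-adjoint on $L^2(\Sigma^gM)$, with domain $H^1(\Sigma^gM)$ and compact resolvent. Dimensions and multiplicities are counted over $\mathbb C$ unless stated otherwise.

**Main Theorem** (multiple eigenvalues). *Let $(M,\Theta)$ be a closed spin manifold of dimension $m\ge 6$, let $g$ be a Riemannian metric on $M$, and let $U\subset M$ be open and non-empty. Then there is a metric $\tilde g$, equal to $g$ on $M\setminus U$, such that $D^{\tilde g}$ has a positive eigenvalue of multiplicity at least two.*

Every positive $m\equiv0,6,7 \bmod 8$ is at least $6$, so this contains the main theorem of [Now16], including its assertion about locality.

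### 1.1. Dahl's conjecture

Dahl [Dah05] showed that finitely many non-zero simple Dirac eigenvalues can be prescribed in every dimension $m\ge3$. He conjectured that multiplicities can be prescribed too, subject to the known algebraic and index-theoretic constraints. Nowaczyk [Now15, Now16] took a first step by producing a multiple eigenvalue for $m\equiv0,6,7\bmod 8$.

For $m\equiv2,3,4\bmod 8$ all eigenspaces are quaternionic, so the relevant multiplicity is the quaternionic one. Remark 5.1 shows that our proof also gives quaternionic multiplicity at least two.

### 1.2. Proof strategy

In Section 2 we replace metrics by a convex set $X$ of weight functions $\beta$. Each weight defines a compact operator $K_\beta$ on one fixed Hilbert space, and a multiple positive eigenvalue of $K_\beta$ yields the metric we want. Let $Y\subset X$ be the set of weights for which the $3k$ largest eigenvalues are separated from the rest. It suffices to show that $Y\ne X$.

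The corresponding eigenspaces form a vector bundle $E\to Y$, described in Section 3. If $Y$ were the convex set $X$, every pullback of $E$ to a compact space would be trivial.

In Section 4 we place three identical bubbles at the points $v,\omega v,\omega^2v$, where $v\in S^5\subset\mathbb C^3\subset\mathbb R^m$ and $\omega=e^{2\pi i/3}$. Each bubble contributes the $k$-dimensional first eigenspace of the round sphere. Replacing $v$ by $\omega v$ preserves the weight but permutes the bubbles. So $E$ pulls back to $k$ copies of the permutation bundle over $S^5/\mathbb Z_3$, and this sum is non-trivial because $3\nmid k$.

### 1.3. Comparison to earlier work

The closest work is [Now15, Now16], which contains the only earlier proof known to us. We keep its guiding principle, called the Lasso Lemma there: a non-trivial eigenbundle over a family that can be contracted forces a degeneracy. In physics this principle goes back to [HL63]; see also [Sim83].

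Nowaczyk uses a real eigenbundle over a loop. That requires an eigenvalue of odd multiplicity on a sphere, which he obtains from analytic perturbation theory and Dahl's theorem. The latter rests on spin bordism and on manifolds with special holonomy. He also needs a topology on the spinor fields of all metrics, lifts of loops of diffeomorphisms, and a version of the surgery theorem of [BD02] for eigenbundles. None of these is used here. The round sphere serves as it is, and the only approximation on $M$ is Lemma 4.2. The standard analytic facts we need are stated in Appendix A.

Several ingredients are borrowed. Attaching a number of spheres to control eigenvalues is the method of [Dah05]. Concentrating a round sphere by a conformal factor is familiar from the spinorial Yamabe problem [AGHM08]. Lemma 2.2 is the Birman–Schwinger principle [Bir61, Sch61], and a related variational formula for weighted Dirac eigenvalues is used in [QSW26, §2]. Lemma 3.2 is an elementary case of the known odd torsion of permutation bundles over configuration spaces [Yan81, CCKN83]. Our contribution is to use this torsion in place of an odd multiplicity.

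## 2. Construction of the set

Choose an oriented chart that identifies an open subset of $U$ with $\mathbb R^m$. Interpolating between $g$ and the Euclidean metric with a cut-off function gives a metric $g_0$ that equals $g$ outside $U$ and is Euclidean on $B:=\{|x|<2\}$. Write
$$D:=D^{g_0},\qquad L^2:=L^2(\Sigma^{g_0}M).$$
Over $B$, spinor fields are $\mathbb C^k$-valued functions and $D$ is the Euclidean Dirac operator $D_0=\sum_i e_i\cdot\partial_i$.

Fix $\lambda>0$ outside the spectrum of $D$ and put $R:=(D-\lambda)^{-1}$. For a real function $\beta\in C_c^\infty(B)$, the operator
$$K_\beta:=\beta R\beta:L^2\to L^2$$
is compact and self-adjoint. It depends norm-continuously on $\beta$ when functions carry the supremum norm. Its min-max values
$$\kappa_j(\beta):=\sup_{\substack{V\subset L^2\\ \dim V=j}}\ \min_{\substack{\varphi\in V\\ \|\varphi\|=1}}\langle K_\beta\varphi,\varphi\rangle,\qquad j\ge1,$$
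are therefore continuous in $\beta$. The positive ones are the positive eigenvalues of $K_\beta$, see (A4).

**Definition 2.1** (the sets $X$ and $Y$). Put $n:=3k$ and
$$X:=\{\beta\in C_c^\infty(B)\mid \beta\ge0,\ \kappa_n(\beta)>0\},\qquad Y:=\{\beta\in X\mid \kappa_n(\beta)>\kappa_{n+1}(\beta)\}.$$

**Lemma 2.2** (from weights to metrics). *Let $\kappa>0$ be an eigenvalue of $K_\beta$, and set*
$$w:=1+\frac{\beta^2}{\lambda\kappa},\qquad \tilde g:=w^2g_0 .$$
*Then $\tilde g=g$ outside $U$, and $\dim\ker(D^{\tilde g}-\lambda)\ge\dim\ker(K_\beta-\kappa)$.*

*Proof.* The function $w$ is smooth, positive, and equal to $1$ outside $B$. This gives the first claim.

For $\varphi\in\ker(K_\beta-\kappa)$ let $\psi:=R\beta\varphi\in H^1$. Then $\beta\psi=\kappa\varphi$, so $\varphi\mapsto\psi$ is injective, and
$$(D-\lambda)\psi=\beta\varphi=\kappa^{-1}\beta^2\psi .$$
In other words, $D\psi=\lambda w\psi$. Hence $w^{1/2}\psi$ lies in the $\lambda$-eigenspace of $w^{-1/2}Dw^{-1/2}$. By (A1), this operator is unitarily equivalent to $D^{\tilde g}$. $\square$

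**Lemma 2.3** (convexity). *The set $X$ is convex.*

*Proof.* Let $\beta_0,\beta_1\in X$ and $\beta=(1-t)\beta_0+t\beta_1$ with $0\le t<1$. Since $0\le\beta_0\le\beta/(1-t)$, we can write $\beta_0=\theta\beta$ with a bounded measurable real function $\theta$. Then
$$\langle K_\beta\,\theta\varphi,\theta\varphi\rangle=\langle K_{\beta_0}\varphi,\varphi\rangle\qquad\text{for all }\varphi\in L^2 .$$
The right side is positive definite on some $n$-dimensional space $V$. So $\theta V$ has dimension $n$, and the form of $K_\beta$ is positive definite on it. Thus $\kappa_n(\beta)>0$. $\square$

## 3. Construction of the bundle

### 3.1. The eigenbundle

For $\beta\in Y$, let $E_\beta\subset L^2$ be the sum of the eigenspaces of $K_\beta$ for $\kappa_1(\beta),\dots,\kappa_n(\beta)$.

**Lemma 3.1** (continuity). *The spaces $E_\beta$ form a subbundle $E$ of $Y\times L^2$ of rank $n$.*

*Proof.* Given a point of $Y$, choose a circle $c\subset\mathbb C$ that encloses $\kappa_1,\dots,\kappa_n$ and leaves the rest of the spectrum strictly outside. The same circle works for all nearby $\beta$. The orthogonal projection onto $E_\beta$ is then $\frac1{2\pi i}\oint_c(z-K_\beta)^{-1}dz$, which is norm-continuous in $\beta$. $\square$

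### 3.2. A non-trivial bundle over a lens space

Let $\omega=e^{2\pi i/3}$ act on $S^5\subset\mathbb C^3$ by multiplication, and let $Z:=S^5/\mathbb Z_3$. For a finite-dimensional complex vector space $F$, define a bundle over $Z$ by
$$\xi_F:=(S^5\times F^3)/\!\sim,\qquad (v,f_0,f_1,f_2)\sim(\omega v,f_1,f_2,f_0).$$

**Lemma 3.2** (permutation bundle). *If $3\nmid\dim F$, then $\xi_F$ is not trivial.*

*Proof.* Let $\tau$ be the tautological line bundle over $\mathbb{CP}^2$, so that $u:=c_1(\tau)$ generates the integral cohomology ring. The projection $\pi:Z\to\mathbb{CP}^2$ is the circle bundle of $\tau^{\otimes3}$. Its Gysin sequence [MS74, §12] contains
$$H^2(\mathbb{CP}^2)\xrightarrow{\ \cup\,3u\ }H^4(\mathbb{CP}^2)\xrightarrow{\ \pi^*\ }H^4(Z).$$
Hence $\pi^*u^2$ has order exactly three.

The line bundle $\ell:=\pi^*\tau$ is the quotient of $S^5\times\mathbb C$ by $(v,z)\sim(\omega v,\bar\omega z)$. The cyclic shift on $\mathbb C^3$ has eigenvalues $1,\bar\omega,\omega$. So $\xi_F$ is a sum of $\dim F$ copies of $\mathbb C\oplus\ell\oplus\bar\ell$, and its total Chern class is $(1-\pi^*u^2)^{\dim F}$. Therefore
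$$c_2(\xi_F)=-\dim F\cdot\pi^*u^2\ne0.\qquad\square$$

## 4. Construction of the family

The construction depends on a small parameter $\varepsilon>0$. The letter $C$ denotes constants that depend only on $g_0$, $\lambda$ and the two cut-off functions fixed in Section 4.2.

### 4.1. The sphere

Let $q$ be the north pole of the unit sphere $S^m\subset\mathbb R^{m+1}$, and set
$$s(x):=\Big(\frac{2\varepsilon}{\varepsilon^2+|x|^2}\Big)^{1/2},\qquad y(x):=\frac{(2\varepsilon x,\ |x|^2-\varepsilon^2)}{|x|^2+\varepsilon^2},\qquad x\in\mathbb R^m .$$
The inverse stereographic projection $y$ is an isometry from $(\mathbb R^m,s^4|dx|^2)$ onto $S^m\setminus\{q\}$, and
$$|y(x)-q|^2=2\varepsilon\,s(x)^2. \tag{4.1}$$
Put $\mathcal H:=L^2(\mathbb R^m,\mathbb C^k)$, and let $D_S$ be the Dirac operator of the round sphere. By (A1) with $w=s^2$, there is a unitary map $\Phi:\mathcal H\to L^2(\Sigma S^m)$ that carries $s^{-1}D_0s^{-1}$ to $D_S$ away from $q$. Since $D_S$ is invertible by (A2), we may define
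$$T:=\Phi^{-1}D_S^{-1}\Phi,\qquad F:=\ker\big(T-\tfrac2m\big)\subset\mathcal H .$$

**Lemma 4.1** (one bubble).

1. *We have $\|T\|=\frac2m$ and $\dim F=k$. If $f\perp F$, then $\langle Tf,f\rangle\le\frac2{m+2}\|f\|^2$.*
2. *For every $f\in\mathcal H$, the spinor field $\psi:=s^{-1}Tf$ lies in $H^1_{\rm loc}$ and satisfies*
$$D_0\psi=sf,\qquad \|\psi\|\le C\sqrt\varepsilon\,\|f\|.$$

*Proof.* The first assertion follows from (A2).

For the second, let $\sigma:=D_S^{-1}\Phi f=\Phi Tf$. It lies in $H^1(\Sigma S^m)$, with $\|\sigma\|_{H^1}\le C\|f\|$. So $\psi\in H^1_{\rm loc}$, and the equation $D_S\sigma=\Phi f$ reads $s^{-1}D_0\psi=f$. By (4.1) and Hardy's inequality (A3),
$$\|\psi\|^2=\int_{S^m}s^{-2}|\sigma|^2=2\varepsilon\int_{S^m}\frac{|\sigma|^2}{|y-q|^2}\le C\varepsilon\|\sigma\|_{H^1}^2\le C\varepsilon\|f\|^2.\qquad\square$$

### 4.2. Three bubbles

Fix smooth functions $\chi,\eta:\mathbb R^m\to[0,1]$ with compact support in $\{|x|<\frac34\}$, such that $\chi=1$ on $\{|x|\le\frac12\}$ and $\eta=1$ on $\operatorname{supp}\chi$.

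Since $m\ge6$, we may regard $S^5\subset\mathbb C^3=\mathbb R^6$ as a subset of $\mathbb R^m$. For $v\in S^5$, the points $v,\omega v,\omega^2v$ have mutual distance $\sqrt3$. The balls of radius $\frac34$ around them are thus disjoint and contained in $B$. Define
$$\beta_v:=\sum_{j=0}^2(\chi s)(\,\cdot-\omega^jv)\in C_c^\infty(B).$$
This weight depends continuously on $v$ and satisfies $\beta_{\omega v}=\beta_v$.

For given $v$, the three *pieces* of a spinor field $\varphi\in L^2$ are
$$\varphi_j:=\chi\,\varphi(\,\cdot+\omega^jv)\in\mathcal H,\qquad j=0,1,2 .$$
They satisfy
$$\sum_j\|\varphi_j\|^2\le\|\varphi\|^2,\qquad \beta_v\varphi=\sum_j(s\varphi_j)(\,\cdot-\omega^jv). \tag{4.2}$$

**Lemma 4.2** (decoupling). *For all $v\in S^5$ and $\varphi\in L^2$,*
$$\Big|\langle K_{\beta_v}\varphi,\varphi\rangle-\sum_j\langle T\varphi_j,\varphi_j\rangle\Big|\le C\varepsilon\|\varphi\|^2 .$$

*Proof.* Let $\psi_j:=s^{-1}T\varphi_j$, and define two spinor fields on $M$ by
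$$\psi:=\sum_j(\eta\psi_j)(\,\cdot-\omega^jv),\qquad r:=\sum_j(\nabla\eta\cdot\psi_j-\lambda\eta\psi_j)(\,\cdot-\omega^jv).$$
Lemma 4.1(2), (4.2) and $\eta\varphi_j=\varphi_j$ show that $\psi\in H^1$ and
$$(D-\lambda)\psi=\beta_v\varphi+r,\qquad \|\psi\|+\|r\|\le C\sqrt\varepsilon\,\|\varphi\| .$$
Hence $R\beta_v\varphi=\psi-Rr$. Using this identity twice, together with the self-adjointness of $R$, we get
$$\langle K_{\beta_v}\varphi,\varphi\rangle=\langle\psi-Rr,\beta_v\varphi\rangle=\langle\psi,\beta_v\varphi\rangle-\langle r,\psi-Rr\rangle .$$
The last term has absolute value at most $C\varepsilon\|\varphi\|^2$. Since the three balls are disjoint,
$$\langle\psi,\beta_v\varphi\rangle=\sum_j\langle\psi_j,s\varphi_j\rangle=\sum_j\langle T\varphi_j,\varphi_j\rangle.\qquad\square$$

**Theorem 4.3** (eigenbundle of three bubbles). *For small $\varepsilon$, the assignment $[v]\mapsto\beta_v$ is a continuous map $\mathbf b:Z\to Y$, and $\mathbf b^*E\cong\xi_F$.*

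*Proof.* Put $a:=\frac2{m+1}$, so that $\frac2{m+2}<a<\frac2m$. Let $P:\mathcal H\to F$ be the orthogonal projection, and define
$$\Pi_v:L^2\to F^3,\qquad \Pi_v\varphi:=(P\varphi_0,P\varphi_1,P\varphi_2).$$
All estimates below are uniform in $v$.

*Step 1 (upper bound).* If $\Pi_v\varphi=0$, then Lemmas 4.1(1) and 4.2 give, for small $\varepsilon$,
$$\langle K_{\beta_v}\varphi,\varphi\rangle\le\Big(\frac2{m+2}+C\varepsilon\Big)\|\varphi\|^2\le a\|\varphi\|^2. \tag{4.3}$$
Since $\dim F^3=n$, every subspace of dimension $n+1$ meets $\ker\Pi_v$ non-trivially. Therefore $\kappa_{n+1}(\beta_v)\le a$.

*Step 2 (lower bound).* Every $f\in F$ satisfies $f=\frac m2\,s\,(s^{-1}Tf)$, and $s\le\sqrt{8\varepsilon}$ wherever $\chi\ne1$. So Lemma 4.1(2) yields
$$\|f-\chi^2f\|\le C\varepsilon\|f\|\qquad\text{for }f\in F .$$
Given a non-zero $(f_0,f_1,f_2)\in F^3$, let $\varphi:=\sum_j(\chi f_j)(\,\cdot-\omega^jv)$. Its pieces are $\varphi_j=\chi^2f_j$, and $\|\varphi\|^2\le\sum_j\|f_j\|^2$. By Lemma 4.2 and $\|T\|=\frac2m$, we obtain for small $\varepsilon$
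$$\langle K_{\beta_v}\varphi,\varphi\rangle\ge\Big(\frac2m-C\varepsilon\Big)\sum_j\|f_j\|^2>a\sum_j\|f_j\|^2\ge a\|\varphi\|^2 .$$
In particular $\varphi\ne0$. These fields, together with $0$, thus form an $n$-dimensional space, and $\kappa_n(\beta_v)>a$.

*Step 3 (identify the bundle).* By Steps 1 and 2, $\beta_v\in Y$, and every non-zero $\varphi\in E_{\beta_v}$ satisfies $\langle K_{\beta_v}\varphi,\varphi\rangle>a\|\varphi\|^2$. Comparison with (4.3) shows that $\Pi_v:E_{\beta_v}\to F^3$ is injective. Both spaces have dimension $n$, so it is an isomorphism.

Translations act strongly continuously on $\mathcal H$, so $\Pi_v\varphi$ is continuous in $(v,\varphi)$. Replacing $v$ by $\omega v$ turns the pieces $(\varphi_0,\varphi_1,\varphi_2)$ into $(\varphi_1,\varphi_2,\varphi_0)$. Hence
$$([v],\varphi)\mapsto[v,\Pi_v\varphi]$$
is a well-defined isomorphism $\mathbf b^*E\to\xi_F$. $\square$

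## 5. Proof of the Main Theorem

*Proof.* Fix $\varepsilon$ as in Theorem 4.3. Since $\dim F=k$ is a power of two, Lemma 3.2 shows that $\mathbf b^*E\cong\xi_F$ is not trivial. So $\mathbf b$ is not null-homotopic in $Y$. By Lemma 2.3, it is null-homotopic in $X$.

Hence there is a weight $\beta\in X\setminus Y$. For this weight, $\kappa_n(\beta)=\kappa_{n+1}(\beta)>0$ is an eigenvalue of $K_\beta$ of multiplicity at least two. Lemma 2.2 now provides a metric $\tilde g$, equal to $g$ outside $U$, with $\dim\ker(D^{\tilde g}-\lambda)\ge2$. $\square$

**Remark 5.1** (quaternionic multiplicity). Suppose in addition that $m\equiv2,3,4\bmod8$. Then $\Sigma^{g_0}M$ has a quaternionic structure that commutes with $D$ [Dah05, §2], and hence with $K_\beta$. The positive eigenvalues of $K_\beta$ therefore come in pairs $\kappa_{2i-1}=\kappa_{2i}$. As $n$ is even, $\kappa_n=\kappa_{n+1}>0$ forces $\kappa_{n-1}=\dots=\kappa_{n+2}$. So $\lambda$ has complex multiplicity at least four, that is, quaternionic multiplicity at least two.

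## Appendix A. Standard facts

**(A1) Conformal covariance** [Hit74], [Gin09, §1.3]. Let $(N,h)$ be a Riemannian spin manifold and $w>0$ a smooth function on $N$. There is a smooth bundle isomorphism $\Sigma^hN\to\Sigma^{w^2h}N$ that induces a unitary map $\Phi$ of $L^2$-spaces and satisfies
$$\Phi^{-1}D^{w^2h}\Phi=w^{-1/2}D^hw^{-1/2}$$
as differential operators. It is the canonical fibrewise isometry multiplied by $w^{-\dim N/2}$. In particular, $\Phi$ preserves $H^1_{\rm loc}$ and commutes with multiplication by functions.

**(A2) The round sphere** [Bär96], [Gin09, Thm. 2.1.3]. For $m\ge2$, the Dirac eigenvalues of the unit sphere $S^m$ are $\pm(\frac m2+j)$ for $j=0,1,2,\dots$. Each has multiplicity $2^{\lfloor m/2\rfloor}\binom{m+j-1}{j}$.

**(A3) Hardy's inequality.** For $m\ge3$ and $f\in H^1(\mathbb R^m)$,
$$\int\frac{|f|^2}{|x|^2}\le\frac4{(m-2)^2}\int|\nabla f|^2 .$$
Apply this to the components of a spinor field $\sigma$ on $S^m$, cut off in a chart around $q$. It gives $\int_{S^m}|y-q|^{-2}|\sigma|^2\le C\|\sigma\|_{H^1}^2$, where $C$ depends only on $m$.

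**(A4) Min-max principle.** Let $K$ be a compact self-adjoint operator on an infinite-dimensional Hilbert space, and define $\kappa_j$ as in Section 2. Then $\kappa_j$ is the $j$-th largest positive eigenvalue of $K$, counted with multiplicity. If there are fewer than $j$ positive eigenvalues, then $\kappa_j=0$.
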